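# All-time scaling dynamics of a Lieb-Liniger gas in a frequency-modulated harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional Bose gas with finite contact repulsion in a periodically modulated harmonic trap. The scaling solution of the Tonks-Girardeau limit has been expected to fail under parametric resonance, which drives any real gas out of the hard-core regime. We prove that it survives for the density. Inside every unstable region of Mathieu's equation, the density profile of an initially thermal gas follows the Tonks-Girardeau solution with an error $O(\gamma^{-1/5})$, where $\gamma$ is the initial interaction parameter. The bound is uniform in particle number and temperature, and holds at all times outside exponentially short intervals around the instants of maximal compression. At any repulsion, the density and momentum distributions converge exponentially fast to a common self-similar profile. The many-body bounce, in contrast, dies out at every finite coupling.

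## I. Introduction

Exact solutions for driven many-body systems usually rest on a symmetry that experiments realise only approximately. Whether they remain useful at long times is especially unclear when the drive is resonant. We address this question for the Tonks-Girardeau (TG) gas [1], whose scale invariance is broken at any finite coupling of the underlying Lieb-Liniger (LL) model [2].

The harmonically trapped TG gas evolves by a rescaling of its initial state [3]. Periodic modulation was treated at zero temperature by Quinn and Haque [4] and by Scopa *et al.* [5]. Atas, Simmons and Kheruntsyan [6] solved the problem at finite temperature and obtained the stability diagram from Mathieu's equation. They also showed that the many-body bounce [7], a narrowing of the momentum distribution at maximal compression, persists under modulation. They cautioned that their results for unstable dynamics must eventually become invalid at finite coupling, since the growing compression destroys the hard-core condition. A recent generalisation [8] again assumes exact scale invariance.

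Much less is known at finite coupling. Reference [4] used a mean-field ansatz for weak interactions and left the strongly interacting case open. Ebert, Volosniev and Hammer [9] studied two atoms numerically. They expected the resonant regions to be unchanged by interactions, but left a rigorous treatment for future work. Generalised hydrodynamics [10] describes large trapped clouds, but does not by itself control errors over unlimited times. Scattering theory for unstable periodic quadratic Hamiltonians has been developed for a single particle [11].

In this work, we prove that the TG density profile stays accurate for arbitrarily long times under resonant driving, uniformly in the particle number. We also establish asymptotic self-similarity at arbitrary repulsion, and show that the many-body bounce is a transient. We work throughout with the exact many-body Schrödinger equation.

The proof has three ingredients. An inequality of the interaction Morawetz type [12] bounds the time-integrated interaction energy. A free-energy argument, in the spirit of the relative entropy method [13], controls the density at early times. At late times, integrability shows that the profile passes almost unchanged through each compression, however strong.

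## II. The model and scaling solutions

### A. Lieb-Liniger gas in a modulated trap

We consider $N\ge2$ bosons with Hamiltonian $H(t)=H_{\rm LL}+\omega^2(t)V$, where

$$H_{\rm LL}=\frac12\sum_jp_j^2+g\sum_{i<j}\delta(x_i-x_j),\qquad V=\frac12\sum_jx_j^2, \tag{1}$$

and $g>0$. In units with $\hbar=m=\omega_0=k_B=1$, the modulation is

$$\omega^2(t)=1-\alpha\sin\Omega t,\qquad 0\le\alpha<1. \tag{2}$$

The total and interaction energies are denoted by $E(t)$ and $E_{\rm int}(t)$. The letter $C$ denotes constants that may change from line to line but *depend only on $\Omega$ and $\alpha$*.

In the ordered sector $\mathcal C=\{x_1\le\dots\le x_N\}$, the interaction amounts to the contact conditions

$$(\partial_{j+1}-\partial_j-g)\Psi=0\quad\text{at }x_{j+1}=x_j. \tag{3}$$

We use the completeness of the Bethe ansatz [14] in the following form. The formula

$$\Psi(\mathbf x)=\int\frac{d^Nk}{(2\pi)^{N/2}}\,A(\mathbf k)\,e^{i\mathbf k\cdot\mathbf x}\prod_{j<l}\frac{k_l-k_j-ig}{|k_l-k_j-ig|} \tag{4}$$

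maps antisymmetric amplitudes $A$, normed on one ordered sector, unitarily onto $L^2(\mathcal C)$. Symmetric functions of the rapidities $k_j$ act by multiplying $A$, and $H_{\rm LL}=\sum_jk_j^2/2$. Without the trap, Eq. (4) evolves as a free wave packet. The distribution of $x/t$ therefore tends to the rapidity distribution as $t\to\pm\infty$ [15].

We measure the initial state by any number $R$ such that

$$E(0)\le NR^2,\qquad \eta\equiv\frac{N}{gR}\le1. \tag{5}$$

Such an $R$ exists for every $g$ and every state of finite energy, and necessarily $R^2\ge1/2$. For a canonical thermal state at temperature $T_0\ge0$, the first condition holds with $R^2=6(N+T_0)$ (Appendix B). At $T_0=0$ and large $N$ this choice gives $\eta\simeq0.9/\gamma$, where $\gamma=g/\rho_{\rm TG}(0)$ is the interaction parameter in the trap centre.

One-body averages are written as $\langle f(x)\rangle=N^{-1}\langle\sum_jf(x_j)\rangle$. We write $\mathcal P_t[x/K]$ for the distribution of $x/K$ at time $t$, and similarly for momenta $p$ and rapidities $k$. Distributions are compared using

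$$d(\sigma,\sigma')=\sup_{\|f\|\le1}\Big|\int f\,d\sigma-\int f\,d\sigma'\Big|,\qquad\|f\|=\sum_{n=0}^4\int|f^{(n)}|, \tag{6}$$

with $f$ smooth, real and compactly supported. These test functions obey $|f'|\le1$, and $d\le1$. Convergence in $d$ to a probability distribution is ordinary weak convergence.

### B. Scaling solution in the TG limit

Let $\lambda_1$ and $\lambda_2$ solve Mathieu's equation

$$\ddot y+\omega^2(t)y=0 \tag{7}$$

with initial data $(y,\dot y)=(1,0)$ and $(0,1)$. The scaling function $\lambda=(\lambda_1^2+\lambda_2^2)^{1/2}$ satisfies $\dot\lambda_1^2+\dot\lambda_2^2=\dot\lambda^2+\lambda^{-2}$.

Let $\sigma_{\rm TG}$ be the equilibrium distribution of $x/R$ for a TG gas with the given $N$ and $T_0$. For $g=\infty$ the exact solution [3–6] is

$$\mathcal P_t[x/R\lambda]=\sigma_{\rm TG},\qquad \frac{E(t)}{E(0)}=e(t)\equiv\frac{\dot\lambda^2+\lambda^{-2}+\omega^2\lambda^2}{2}. \tag{8}$$

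Inside an unstable region, Eq. (7) has real Floquet solutions equal to $e^{\pm\mu t}$ times periodic functions, with $\mu>0$. Put $\Lambda=e^{\mu t}$ and call the growing solution $u$. Its zeros $t_n$ are simple and form a periodic set. They mark the inner turning points of the cloud at late times.

Let $\Delta(t)$ be the distance from $t$ to the nearest zero. Expanding $\lambda_{1,2}$ in the Floquet solutions and normalising $u$ suitably, we have for $t\ge0$

$$\frac{\Lambda\Delta}{C}\le|u|\le C\Lambda\Delta,\qquad\big|\lambda-|u|\big|\le\frac C\Lambda,\qquad\lambda\ge\frac1{C\Lambda},\qquad e\ge\frac{\Lambda^2}{C}. \tag{9}$$

### C. Scaling solutions at finite coupling

We now state our results for $(\Omega,\alpha)$ inside an unstable region. They are proved in Sec. V.

The main result concerns a thermal initial state, with $R^2=6(N+T_0)$. For all $N$, $T_0$, $g$ and $t\ge0$,

$$\boxed{\,d\big(\mathcal P_t[x/R\lambda],\sigma_{\rm TG}\big)\le C\eta^{1/5}\Big(1+\frac{e^{\mu t/2}}{\lambda(t)}\Big).\,} \tag{10}$$

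For $\eta>1$ this is trivial. By Eq. (9), the second term in the bracket exceeds unity only when $\Delta(t)\le Ce^{-\mu t/2}$. These exceptional intervals have a finite total duration.

The remaining results hold for *any* coupling and *any* initial state of finite energy, with $R$ as in Eq. (5). Define

$$\epsilon(t)=\Lambda^{-1}+(\eta/\Lambda)^{1/4}\le2e^{-\mu t/4}.$$

There is a probability distribution $\sigma_\infty$ such that, for all $t\ge0$,

$$d\big(\mathcal P_t[x/Ru],\sigma_\infty\big)\le C\big(\epsilon+\epsilon^2\Lambda/|u|\big), \tag{11}$$

$$d\big(\mathcal P_t[p/R\dot u],\sigma_\infty\big)\le C\big(\epsilon+\epsilon^2\Lambda^2/|u\dot u|\big). \tag{12}$$

For the thermal state above, $d(\sigma_\infty,\sigma_{\rm TG})\le C\eta^{1/5}$.

To describe the inner turning points, we introduce the windows $J_n=\{|t-t_n|\le c_0\epsilon(t_n)\}$. The constant $c_0(\Omega,\alpha)$ is chosen so small that the windows exclude the midpoints between zeros, lie in $t>0$, and have $|\dot u|\ge\Lambda/C$. (If $u(0)=0$, only the right half of that window is used.) For $t\in J_n$,

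$$d\big(\mathcal P_t[p/R\dot u],\sigma_\infty\big)\le C\Big(\epsilon+\sqrt{gN/R\Lambda}\Big). \tag{13}$$

## III. Mapping to Mathieu's equation at finite coupling

Since ${\rm Re}\langle H_{\rm LL}\Psi,V\Psi\rangle\ge-N\|\Psi\|^2/4$, the domain of $H(t)$ is the intersection of the domains of $H_{\rm LL}$ and $V$. It is independent of $t$ and is preserved by the evolution. We compute time derivatives on this domain. The integrated inequalities extend by continuity and mixing to all states of finite energy.

### A. Approximate invariants

For a real solution $y$ of Eq. (7), define

$$Q_y=\frac12\sum_j\big\langle(yp_j-\dot yx_j)^2\big\rangle+y^2E_{\rm int}=y^2\langle H_{\rm LL}\rangle-y\dot yD+\dot y^2\langle V\rangle, \tag{14}$$

where $D=\frac12\sum_j\langle x_jp_j+p_jx_j\rangle$. The equations of motion are

$$\frac{d\langle V\rangle}{dt}=D,\qquad\frac{d\langle H_{\rm LL}\rangle}{dt}=-\omega^2D,\qquad\dot D=2\langle H_{\rm LL}\rangle-E_{\rm int}-2\omega^2\langle V\rangle. \tag{15}$$

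They give

$$\dot Q_y=y\dot y\,E_{\rm int}. \tag{16}$$

The $Q_y$ are the Lewis-Riesenfeld invariants [16] of the scale-invariant problem, and Eq. (16) is a many-body form of the pseudoconformal law [17].

### B. Bounds on the energy

In Appendix A we construct an operator $M$ for which

$$gE_{\rm int}\le\frac{d\langle M\rangle}{dt}+N^2\big\langle U'(x)^2\big\rangle^{1/2},\qquad|\langle M\rangle|\le N^2\langle p^2\rangle^{1/2}, \tag{17}$$

where $U$ is the one-body trapping potential. For any time interval $J$ of length at most one, it follows that

$$\int_JE_{\rm int}\,dt\le C\eta R\,\max_J\sqrt{NE}. \tag{18}$$

Fix $t$, and let $y_1(s)$ and $y_2(s)$ solve Eq. (7) with data $(1,0)$ and $(0,1)$ at $s=t$. Then $Q_{y_1}(t)=\langle H_{\rm LL}\rangle$ and $Q_{y_2}(t)=\langle V\rangle$, so that

$$E(t)=Q_{y_1}(0)+\omega^2(t)Q_{y_2}(0)+\int_0^t\big[y_1\dot y_1+\omega^2(t)y_2\dot y_2\big]E_{\rm int}(s)\,ds. \tag{19}$$

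In an unstable region, $|y_i(s)|+|\dot y_i(s)|\le Ce^{\mu(t-s)}$. Let $X^2$ be the maximum of $E/(NR^2\Lambda^2)$ on $[0,t]$. We split the integral into unit intervals, apply Eq. (18), and sum the geometric series. This gives $X^2\le C+C\eta X$, and hence $X\le C$. Therefore

$$E(t)\le CNR^2\Lambda^2,\qquad\int_t^{t+1}E_{\rm int}\,ds\le C\eta NR^2\Lambda. \tag{20}$$

Inserting this into Eq. (16) gives $Q_u\le CNR^2(1+\eta\Lambda^3)$, or

$$\sqrt{Q_u/N}\le CR\Lambda^2\epsilon^2. \tag{21}$$

Thus the momentum of each particle locks to the scaling velocity field $x\dot u/u$.

## IV. Stability diagram of the LL gas

For a stationary initial state, Eq. (15) gives

$$Q_y=\tfrac12(y^2+\dot y^2)E+\tfrac14(y^2-\dot y^2)E_{\rm int}\qquad\text{at }t=0,$$

and Eq. (17) gives $E_{\rm int}(0)\le\eta NR^2$. At $s=0$ the solutions in Eq. (19) obey $y_1^2+\dot y_1^2=\dot\lambda^2(t)+\lambda^{-2}(t)$ and $y_2^2+\dot y_2^2=\lambda^2(t)$. In an unstable region, Eqs. (19) and (20) then yield

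$$\big|E(t)-E(0)e(t)\big|\le C\eta NR^2e(t). \tag{22}$$

With $R^2=E(0)/N$, the TG formula for the energy has relative error $O(\eta)$ at all times.

The centre of mass is unaffected by interactions, so it is resonant at every $g$. For $T_0>0$ the internal motion is resonant as well. To see this, take an eigenstate with the centre of mass in its ground state, and with energy so high that $C\eta\le1/2$. Its centre-of-mass energy evolves as $e(t)/2$, so its internal energy is at least $[E(0)-1]e(t)/2$. This state has positive thermal weight, and all internal energies are non-negative. Together with Eq. (20), this shows that the thermal internal energy grows with the exact exponent $2\mu$. The prefactor can be very small.

In a stable region the $y_i$ are bounded, and Eqs. (18) and (19) give

$$E(t)\le CNR^2[1+\eta(1+t)]^2. \tag{23}$$

On the boundaries the $y_i$ grow at most linearly, and the energy at most polynomially. Exponential heating therefore occurs in the same regions for every $g$, as expected for two atoms in Ref. [9].

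## V. Evolution of the density and momentum distributions

### A. Transient dynamics

Take a thermal initial state with $R^2=6(N+T_0)$. Let $\Phi=\sum_j\phi(x_j)$, with $|\phi'|\le1$ and $\phi(0)=0$. Let $\mathcal F(g',s)$ be the free energy at temperature $T_0$ of $H_{\rm LL}+V+s\Phi$ with coupling $g'$. Appendix B shows that, for $|s|\le R$ and all $g'>0$,

$$\mathcal F(g',s)\ge\mathcal F(\infty,0)+s\langle\Phi\rangle_{\rm TG}-\tfrac12Ns^2-CN^2R/g'. \tag{24}$$

Apply to the state at time $t$ the unitary scaling transformation whose new positions and momenta are $x/\lambda$ and $\lambda p-\dot\lambda x$. As is well known (see, e.g., Ref. [9]), it changes the coupling to $g\lambda$. The energy of the transformed state in the *static* trap, at that coupling, is

$$I=Q_{\lambda_1}+Q_{\lambda_2}=\frac12\sum_j\Big\langle(\lambda p_j-\dot\lambda x_j)^2+\frac{x_j^2}{\lambda^2}\Big\rangle+\lambda^2E_{\rm int}.$$

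By Eqs. (16) and (20), $I\le E(0)+C\eta NR^2\Lambda^3$.

The entropy retains its initial value $S_0$, and $E(0)-T_0S_0=\mathcal F(g,0)\le\mathcal F(\infty,0)$. The Gibbs variational principle reads

$$I+sN\langle\phi(x/\lambda)\rangle-T_0S_0\ge\mathcal F(g\lambda,s).$$

Combining these relations with Eq. (24) and $1/\lambda\le C\Lambda$, we find

$$s\big[\langle\phi(x)\rangle_{\rm TG}-\langle\phi(x/\lambda)\rangle\big]\le\tfrac12s^2+C\eta R^2\Lambda^3.$$

If $\eta\Lambda^3\le1$, choose $s=\pm R(\eta\Lambda^3)^{1/2}$ and $\phi(x)=R[f(x/R)-f(0)]$. This gives

$$d\big(\mathcal P_t[x/R\lambda],\sigma_{\rm TG}\big)\le C\sqrt{\eta\Lambda^3}, \tag{25}$$

which is trivially true if $\eta\Lambda^3>1$. This estimate is useful only for times of order $\ln(1/\eta)$.

### B. Unstable dynamics

We next prove Eq. (11) for a general initial state. We follow the positions between the windows $J_n$, and the rapidities inside them.

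*Between the windows.* The continuity equation gives

$$\Big|\frac d{dt}\langle f(x/Ru)\rangle\Big|=\frac{\big|{\rm Re}\langle f'(x/Ru)(up-\dot ux)\rangle\big|}{Ru^2}\le\frac{\sqrt{2Q_u/N}}{Ru^2}. \tag{26}$$

By Eqs. (9) and (21), the right-hand side is at most $C\epsilon^2/\Delta^2$. Hence $\mathcal P_t[x/Ru]$ moves by at most $C\epsilon$ between consecutive windows.

*At the edge of a window.* Consider the auxiliary evolution in which the trap is removed at the edge time $t$. Continue $u$ linearly, as $y(s)=u(t)+\dot u(t)(s-t)$. Let $s$ run in the direction in which $|y|$ increases, which is backwards at a left edge and forwards at a right edge.

Equations (16) and (26) hold for this evolution, with $y$ in place of $u$. In particular, $dQ_y/d\ln|y|=y^2E_{\rm int}\le Q_y$, so that $Q_y\le Q_u(t)|y/u(t)|$. As $|s|\to\infty$, the distribution of $x/y$ tends to that of $k/\dot u(t)$. Integrating Eq. (26) therefore gives

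$$d\big(\mathcal P_t[x/Ru],\mathcal P_t[k/R\dot u]\big)\le\frac{2\sqrt{2Q_u/N}}{R|u\dot u|}\le C\epsilon. \tag{27}$$

*Inside a window.* The rapidities are changed only by the trap. Appendix C proves that, for any constant $K\ne0$ and $\|f\|\le1$,

$$\Big|\frac d{dt}\langle f(k/K)\rangle\Big|\le C\Big(\frac{\langle|x|\rangle}{|K|}+\frac1{K^2}\Big). \tag{28}$$

This bound involves neither $g$ nor $N$, and it holds at any density.

For $K=R\dot u(t_n)$, the right-hand side is at most $C$ by Eq. (20). Replacing $K$ by $R\dot u(t)$ costs at most $C|t-t_n|$, because $\langle k^2\rangle\le2E/N$. Thus $\mathcal P_t[k/R\dot u]$ moves by at most $C\epsilon$ within $J_n$.

The three estimates bound the change of the profile over one compression cycle by $C\epsilon(t_n)$. The sum over all cycles after time $t$ is at most $C\epsilon(t)$. The profiles at the midpoints between zeros therefore form a Cauchy sequence. Their second moments are bounded by Eq. (20), so the limit $\sigma_\infty$ is a probability distribution.

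This proves Eq. (11) outside the windows. Inside a window, integrating Eq. (26) to the nearer edge adds $C\epsilon^2/\Delta\le C\epsilon^2\Lambda/|u|$, which completes the proof. We have also obtained

$$d\big(\mathcal P_t[k/R\dot u],\sigma_\infty\big)\le C\epsilon,\qquad t\in J_n. \tag{29}$$

*Matching to the transient.* To prove Eq. (10) we may assume that $\eta$ is small. The thermal state is even under parity, so the sign of $u$ is immaterial. Put $\theta=|u|/\lambda$, for which $|\theta-1|\le C/(\lambda\Lambda)$. If $1/2\le\theta\le2$, rescaling the test function shows that any variable $\xi$ obeys

$$d\big(\mathcal P[\theta^{\pm1}\xi],\sigma_{\rm TG}\big)\le C\,d\big(\mathcal P[\xi],\sigma_{\rm TG}\big)+C|\theta-1|. \tag{30}$$

Let $t_*$ be the first midpoint between zeros at which $\Lambda\ge\eta^{-1/5}$. For $t\le t_*$, Eq. (25) already gives Eq. (10). For $t\ge t_*$ we have

$$\epsilon\le C\eta^{1/5},\qquad\epsilon^2\Lambda\le C\eta^{1/5}\Lambda^{1/2},\qquad|\theta-1|\le C\eta^{1/5}\Lambda^{1/2}/\lambda. \tag{31}$$

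At $t=t_*$, Eqs. (11), (25) and (30) give $d(\sigma_\infty,\sigma_{\rm TG})\le C\eta^{1/5}$. At later times with $|\theta-1|\le1/2$, Eq. (10) then follows from Eqs. (11), (30) and (31). If $|\theta-1|>1/2$, the last inequality in Eq. (31) makes Eq. (10) trivial. This proves the main result.

### C. Momentum distribution and the many-body bounce

Write

$$\frac p{R\dot u}=\frac x{Ru}+\frac{up-\dot ux}{Ru\dot u}.$$

The commutator of the two terms is the number $i/(R^2u\dot u)$. The Baker-Campbell-Hausdorff formula gives

$$\big|\langle e^{i\tau p/R\dot u}\rangle-\langle e^{i\tau x/Ru}\rangle\big|\le\frac{|\tau|\sqrt{2Q_u/N}}{R|u\dot u|}+\frac{\tau^2}{2R^2|u\dot u|}.$$

Our test functions have Fourier transforms bounded by $C/(1+\tau^4)$. Since $\epsilon\Lambda\ge1$, Eq. (12) follows from Eqs. (11) and (21).

Near the inner turning points we use instead the bound

$$d\big(\mathcal P[p/K],\mathcal P[k/K]\big)\le C\sqrt{gN/|K|}, \tag{32}$$

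proved in Appendix C for every state of finite energy. Together with Eq. (29), it gives Eq. (13).

At finite $g$, the late-time momentum distribution thus keeps the shape $\sigma_\infty$ throughout each compression, and the many-body bounce disappears. The TG gas behaves differently. At each minimum of $\lambda$ its momentum distribution is the initial one, stretched by $1/\lambda\simeq|\dot u|$ [4,6]. That distribution is bosonic, with a $p^{-4}$ tail [18], and differs from $\sigma_{\rm TG}$. At these instants the limits $g\to\infty$ and $t\to\infty$ do not commute.

### D. Stable dynamics

In a stable region, $\lambda$ is bounded above and below. For $\eta(1+t)\le1$, Eqs. (16), (18) and (23) give $I\le E(0)+C\eta(1+t)NR^2$. The argument of Sec. V A then yields

$$d\big(\mathcal P_t[x/R\lambda],\sigma_{\rm TG}\big)\le C\sqrt{\eta(1+t)}. \tag{33}$$

Here the TG solution is guaranteed for $t\ll1/\eta$. We do not expect a bound that is uniform in time, because a small shift of the breathing frequency should eventually dephase the oscillation.

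## VI. Summary

We have extended the scaling solution of the frequency-modulated TG gas to finite coupling. Under parametric resonance, the energy and density profile follow the TG predictions for arbitrarily long times, with errors $O(\eta)$ and $O(\eta^{1/5})$ that are uniform in particle number and temperature. This holds even though the typical momenta eventually far exceed $g$. At any repulsion, the density and momentum distributions approach one self-similar profile. The breakdown anticipated in Ref. [6] does occur at the inner turning points, where the many-body bounce is lost.

The distance $d$ measures profiles on the scale of the cloud and does not resolve Friedel oscillations. We do not claim that the exponent $1/5$ is optimal. Our constants deteriorate as $\mu\to0$, which is consistent with the suppression of weak resonances reported in Refs. [4,9]. We have not decided whether the internal motion is resonant at $T_0=0$ for every coupling, or whether the energy is bounded in the stable regions. In an experiment, trap anharmonicity and transverse excitations will ultimately limit the model itself.

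## Appendix A: Bound on the interaction energy

Let $\ell=2/g$ and define

$$h(r)={\rm sgn}(r)\Big[1-\frac{\ell^2}{(|r|+\ell)^2}\Big],\qquad b_j=\sum_{l\ne j}h(x_j-x_l),\qquad M=\frac12\sum_j(b_jp_j+p_jb_j).$$

Then $h'>0$, $h'(0)=g$ and $|b_j|\le N$. The last property gives the bound on $\langle M\rangle$ in Eq. (17).

The operator $M$ generates a flow that is smooth on each closed ordered sector and preserves it. The commutator $d\langle M\rangle/dt=i\langle[H,M]\rangle$ can therefore be evaluated by changing variables in the quadratic form of $H$. It has three contributions.

The trap contributes $-\sum_j\langle b_jU'(x_j)\rangle\ge-N^2\langle U'^2\rangle^{1/2}$.

The interaction of the pair $(i,j)$ contributes $g\langle\delta(r)\,\partial_r(b_i-b_j)\rangle$, where $r=x_i-x_j$ and $\partial_r=(\partial_i-\partial_j)/2$. At $r=0$,

$$\partial_r(b_i-b_j)=2h'(0)+\sum_{l\ne i,j}h'(x_i-x_l)\ge2g,$$

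so this contribution is at least $2g^2\langle\delta(r)\rangle$.

The kinetic energy contributes, for each pair, the integral of $4h'|\partial_r\Psi|^2+h''\partial_r|\Psi|^2$. For $r>0$ we have $h''=-3h'/(r+\ell)$, and the integrand equals

$$4h'\Big|\partial_r\Psi-\frac{\Psi}{r+\ell}\Big|^2+\partial_r\Big(\frac{h'|\Psi|^2}{r+\ell}\Big).$$

The two half-lines together give at least $-2h'(0)\langle\delta(r)\rangle/\ell=-g^2\langle\delta(r)\rangle$.

Each pair thus contributes at least $g^2\langle\delta(r)\rangle$. The sum over pairs is $gE_{\rm int}$, which proves Eq. (17).

## Appendix B: Free energy of the trapped gas

### 1. Size of the cloud

For a harmonic trap of frequency $\omega$, the canonical free energies at $g=0$ and $g=\infty$ are

$$F_0(\omega)=\frac{N\omega}2+T_0\sum_{n=1}^N\ln(1-e^{-n\omega/T_0}),\qquad F_\infty(\omega)=F_0(\omega)+\frac{\omega N(N-1)}2.$$

The free energy of $H_{\rm LL}+\omega^2V+s\Phi$ increases with the coupling and is concave in $\omega^2$. Its derivative $\langle V\rangle$ at $\omega^2=1$ is bounded by the slope of the chord from $\omega^2=1/2$. Using $|s\Phi|\le V/4+2Ns^2$, we find at any coupling

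$$\langle V\rangle\le2\big[F_\infty(\sqrt5/2)-F_0(1/2)\big]+8Ns^2\le2N(N+T_0)+8Ns^2. \tag{B1}$$

The last step uses $1-e^{-ax}\le a(1-e^{-x})$ for $a\ge1$. At $s=0$, Eq. (15) with $\dot D=0$ gives $E\le3\langle V\rangle\le6N(N+T_0)$.

### 2. Comparison with the TG gas

In equilibrium $d\langle M\rangle/dt=0$. For $|s|\le R$, Eqs. (17) and (B1) then give $g'E_{\rm int}\le CN^2R$ at every coupling $g'$. Integrating $\partial\mathcal F/\partial g'=E_{\rm int}/g'$ up to infinite coupling, we obtain

$$\mathcal F(g',s)\ge\mathcal F(\infty,s)-CN^2R/g'. \tag{B2}$$

### 3. Response of the TG gas

We use the following concentration inequality [19]. If a probability density proportional to $e^{-\mathcal S}$ on a convex set has ${\rm Hess}\,\mathcal S\ge a>0$, then

$$\ln\big\langle e^{\,f-\langle f\rangle}\big\rangle\le\frac{\sup|\nabla f|^2}{2a}.$$

The TG partition function at $\beta=1/T_0$ is an integral over closed paths confined to the convex set $\mathcal C$. With $n$ time slices $\mathbf x_1,\dots,\mathbf x_n$, the kinetic action is convex and the trap gives $a=\beta/n$. The function $f=-(s\beta/n)\sum_i\Phi(\mathbf x_i)$ has $|\nabla f|^2\le s^2\beta^2N/n$. Letting $n\to\infty$ gives

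$$\mathcal F(\infty,s)\ge\mathcal F(\infty,0)+s\langle\Phi\rangle_{\rm TG}-Ns^2/2.$$

The case $T_0=0$ follows as a limit. Combined with Eq. (B2), this is Eq. (24).

## Appendix C: Rapidities in the presence of the trap

Inner products are taken over $\mathcal C$ unless stated otherwise. Let $\mathcal D$ be the set of wave packets (4) with Schwartz amplitudes. They are Schwartz functions on $\mathcal C$ and obey Eq. (3).

It suffices to prove our estimates on $\mathcal D$. Indeed, a smooth spatial cutoff followed by $e^{-\tau H_{\rm LL}}$ maps any state into $\mathcal D$. As $\tau\to0$ and the cutoff is removed, these approximations converge in the energy norm. They also converge in the norm $\|V\Psi\|$ when it is finite, because the heat kernel of $H_{\rm LL}$ is dominated by the free one.

Fix $z$ with $\kappa={\rm Im}\,z>0$, and put $d_j=z+i\partial_j$. By Eq. (4), the generating polynomial of the conserved charges [20],

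$$\Pi=\prod_j(z-k_j),$$

acts on $\mathcal D$ as $\prod_jd_j$.

### 1. Identities on clusters of particles

Let $B$ be a block of $m$ consecutive indices. Let $\int_B$ denote integration over the part of $\mathcal C$ where these $m$ coordinates equal a common value $\xi$. The measure is $d\xi$ times that of the other coordinates.

On this set, a function $W$ that obeys Eq. (3) within $B$ satisfies

$$d_{\rm last}W=\big[d_B+\tfrac i2g(m-1)\big]W,\qquad d_{\rm first}W=\big[d_B-\tfrac i2g(m-1)\big]W, \tag{C1}$$

where $d_B=z+i\partial_\xi/m$, and "first" and "last" are the end indices of $B$. For any rapidly decreasing functions $Z_B$, integration over $\xi$ gives

$$\sum_{|B|=m}\int_B\partial_\xi Z_B=\sum_{|B|=m+1}\int_B\big(Z_{B\setminus\rm last}-Z_{B\setminus\rm first}\big). \tag{C2}$$

The right-hand side is zero for $m=N$.

*Green's identity.* If $\Psi$ and $\Psi'$ are Schwartz functions obeying Eq. (3), and $\bar d_j=z^*+i\partial_j$, then

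$$\Big\langle\Psi',\prod_jd_j\Psi\Big\rangle=\Big\langle\prod_j\bar d_j\Psi',\Psi\Big\rangle. \tag{C3}$$

To prove this, take $Z_B=(\prod_{l<B}\bar d_l\Psi')^*\prod_{l>B}d_l\Psi$, and call the sum in Eq. (C2) $\Gamma_m$. Moving the factors across one at a time shows that the two sides of Eq. (C3) differ by $i\Gamma_1$. For $|B|=m+1$, Eq. (C1) gives

$$Z_{B\setminus\rm last}-Z_{B\setminus\rm first}=\frac{i\,\partial_\xi Z_B}{m+1}.$$

Thus $\Gamma_m=i\Gamma_{m+1}/(m+1)$. Since $\Gamma_N=0$, also $\Gamma_1=0$.

*A sum rule.* Take $\Psi\in\mathcal D$ with $\chi=\Pi\Psi$ normalised, and put $W_B=\prod_{l\notin B}d_l\Psi$. For a weight $w>0$, define

$$I_m=\sum_{|B|=m}\int_Bw(\xi)\,{\rm Im}(W_B^*d_BW_B).$$

Here ${\rm Im}(W_B^*d_BW_B)=\kappa|W_B|^2+\partial_\xi|W_B|^2/2m$. For $|B|=m+1$, Eq. (C1) gives

$$|W_{B\setminus\rm last}|^2-|W_{B\setminus\rm first}|^2=2gm\,{\rm Im}(W_B^*d_BW_B).$$

Applying Eq. (C2) to $Z_B=w|W_B|^2$, we arrive at

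$$I_m=\sum_{|B|=m}\int_B\Big(\kappa w-\frac{w'}{2m}\Big)|W_B|^2+gI_{m+1},\qquad I_{N+1}=0. \tag{C4}$$

If $|w'|\le\kappa w$, every term is non-negative because $g>0$. On the other hand, $I_1=\sum_j{\rm Im}\langle W_j,w(x_j)\chi\rangle$, where $W_j$ belongs to the block $\{j\}$. For $w=1$, the Cauchy-Schwarz inequality therefore gives

$$\sum_j\|W_j\|^2\le\frac N{\kappa^2},\qquad g\sum_{|B|=2}\int_B|W_B|^2\le\frac N{\kappa^2}. \tag{C5}$$

For $w(x)=(x^2+\kappa^{-2})^{1/2}$, which is the weight used from now on, it gives

$$\sum_j\langle W_j,w(x_j)W_j\rangle\le\frac{4N}{\kappa^2}\langle w(x)\rangle_\chi. \tag{C6}$$

### 2. Rate of change of the rapidity distribution

Let $\Phi=\sum_j\phi(x_j)$, with $\phi=w$ or $\phi=x^2/2$. The function $\Phi\Psi$ still obeys Eq. (3). Equation (C3) and the product rule give

$$\langle\Pi^\dagger\chi,\Phi\,\Pi^{-1}\chi\rangle=\langle\Phi\rangle_\chi+iS(\chi),\qquad S(\chi)=\sum_j\langle\chi,\phi'(x_j)W_j\rangle. \tag{C7}$$

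By Eqs. (C5) and (C6),

$$|S|\le\frac N\kappa\quad(\phi=w),\qquad|S|\le\frac{2N}\kappa\langle w(x)\rangle_\chi\quad(\phi=x^2/2). \tag{C8}$$

Write $\Pi=\mathcal Ue^L$, where $L=\sum_j\ln|z-k_j|$ and $\mathcal U$ is unitary. We pass from $\Pi$ to $L$ by complex interpolation, as in Ref. [21]. For normalised $\psi\in\mathcal D$, set

$$G(\zeta)=\langle e^{\zeta^*L}\psi,\Phi e^{-\zeta L}\psi\rangle,\qquad\chi_s=\mathcal Ue^{-isL}\psi.$$

The function $G$ is entire, and grows at most polynomially in the strip $0\le{\rm Re}\,\zeta\le1$. It is real on the left edge. On the right edge, Eq. (C7) gives $G(1+is)=\langle\Phi\rangle_{\chi_s}+iS(\chi_s)$. Differentiating the Poisson formula for ${\rm Im}\,G$ at $\zeta=0$ yields

$$-i\langle[L,\Phi]\rangle_\psi=\int_{-\infty}^\infty\frac{\pi\,{\rm Re}\,S(\chi_s)}{4\cosh^2(\pi s/2)}\,ds. \tag{C9}$$

First take $\phi=w$. The kernel in Eq. (C9) has unit integral, so $|\langle[L,\Phi]\rangle|\le N/\kappa$ throughout $\mathcal D$. Hence $G(is)$ and $\langle\Phi\rangle_{\chi_s}$ differ from their values at $s=0$ by at most $N|s|/\kappa$. A contour shift gives

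$$\int G(1+is)\,e^{-s^2}ds=\int G(is)\,e^{(is-1)^2}ds.$$

Both Gaussians integrate to $\sqrt\pi$, so $|\langle\Phi\rangle_{\chi_0}-\langle\Phi\rangle_\psi|\le CN/\kappa$. Consequently,

$$\langle w(x)\rangle_{\chi_s}\le\langle|x|\rangle_\psi+C(1+|s|)/\kappa.$$

Now take $\phi=x^2/2$. Inserting the last bound into Eqs. (C8) and (C9), we obtain

$$|\langle[L,V]\rangle|\le CN\Big(\frac{\langle|x|\rangle}{\kappa}+\frac1{\kappa^2}\Big). \tag{C10}$$

Since $L$ commutes with $H_{\rm LL}$, this bounds $d\langle L\rangle/dt=i\omega^2\langle[V,L]\rangle$. It holds with $|\kappa|$ for $\kappa<0$, because $L$ is unchanged by $z\to z^*$.

General test functions are handled by a Helffer-Sjöstrand type representation [22]. Let $\vartheta$ be a smooth cutoff supported in $[-1,1]$ and equal to one near zero. Put

$$\tilde f(q+i\kappa)=\big[f(q)-\tfrac12\kappa^2f''(q)\big]\vartheta(\kappa).$$

Then $\int dq\,|\nabla^2\tilde f|\le C\kappa^2\|f\|$, and the Green's function of the planar Laplacian gives

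$$f(k/K)=\frac1{2\pi}\int d^2z\,\nabla^2\tilde f(z)\ln|Kz-k|. \tag{C11}$$

Applying Eq. (C10) at the point $Kz$ and integrating proves Eq. (28).

### 3. Comparison of momenta and rapidities

This step is motivated by the exchange-operator formalism [23]. Extend $\chi$ symmetrically to $\mathbb R^N$, where its squared norm is $N!$. Let $Y$ equal $W_j$, evaluated at the ordered coordinates, wherever $x_1$ is the $j$th smallest coordinate.

When $x_1$ passes another coordinate, Eq. (C1) shows that $Y$ jumps by $W_{j+1}-W_j=-igW_B$, with $B=\{j,j+1\}$. Therefore

$$(z-p_1)Y=\chi+g\sum_{l\ne1}\delta(x_1-x_l)W_B.$$

We apply $(z-p_1)^{-1}$ to this equation. Each of the $N-1$ functions $(z-p_1)^{-1}\delta(x_1-x_l)W_B$ has squared norm

$$\frac{(N-2)!}{2\kappa}\sum_{|B|=2}\int_B|W_B|^2$$

on $\mathbb R^N$. Moreover, $\sum_jW_j=\partial_z\Pi\,\Psi$, so the inner product of $\chi$ and $Y$ on $\mathbb R^N$ is $N!\,\langle(z-k)^{-1}\rangle_\chi$. Using Eq. (C5), we conclude that

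$$\big|\langle(z-p)^{-1}\rangle-\langle(z-k)^{-1}\rangle\big|\le\sqrt{gN/2\kappa^3}.$$

Integration over $\kappa$ from infinity gives

$$\big|\langle\ln|z-p|\rangle-\langle\ln|z-k|\rangle\big|\le\sqrt{2gN/\kappa}.$$

Equation (32) now follows from Eq. (C11).
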